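# The BFKL Pomeron with Optimal Renormalization to All Orders at Large $n_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BFKL kernel is calculated to all orders in $\alpha_s n_f$ at first order in $1/n_f$, with full colour dependence and in arbitrary dimension. At the critical dimension it is exactly conformal, and its eigenvalue is found in closed form for every even conformal spin. The same formula gives the leading-$n_f$ anomalous dimension of the BFKL detector in four dimensions at every loop order, where only three loops were known. The BLM scale of the Pomeron eigenvalue is obtained to all orders, as are the $1/n_f$ intercepts of three-dimensional QCD and QED.

---

At high energies, hard cross sections grow as $s^{\omega_0}$, where $\omega_0=\alpha_{I\!P}-1$ is the largest eigenvalue of the Balitsky–Fadin–Kuraev–Lipatov (BFKL) equation [1]. The leading order gives $\omega_0=4\ln2\,N_c\alpha_s/\pi$. The next-to-leading order (NLO) correction [2] is large, so the choice of renormalization scale matters.

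In Ref. [3] this scale was fixed by the Brodsky–Lepage–Mackenzie (BLM) method [4]. The resulting intercept changes little with the gluon virtuality $Q^2$, which was taken as a sign of approximate conformal symmetry. That analysis used only the term $\alpha_s^2n_f$ of the kernel. The complete BLM scale of the leading-order term requires all the terms $\alpha_s^{m+1}n_f^m$.

Part of this information has been found since. The planar running-coupling kernel conjectured by Braun and Levin [5] was derived from quark bubble chains in Refs. [6,7]. Balitsky and Chirilli [8] showed that at NLO the evolution becomes conformal in the dimension where the $\beta$-function vanishes. Brunello et al. [9] obtained the non-conformal part of the planar three-loop equation. The closest result is that of Chen, Ju, Yang, Zhang and Zhu [10]. For conformal spin zero and finite $N_c$, they computed the $\alpha_s^3n_f^2$ terms of both the BFKL eigenvalue and the anomalous dimension of the BFKL detector [11]. They verified through that order that the two agree at the critical dimension. Here we obtain the terms $\alpha_s^{m+1}n_f^m$ of both quantities for every $m$.

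We work in $d=2+D$ dimensions, with $D=2h=2-2\epsilon$ and $n_f$ massless four-component quarks. We write $\int_k=\int d^Dk/(2\pi)^D$ and $a_s=\alpha_s/4\pi$. At large $n_f$ the inverse gluon propagator $\eta$ and the effective charge $A$ are

$$
\eta(k)=\frac{k^2}{g_0^2}+c\,k^{2h},\qquad
c=\frac{8T_Fn_f\,\Gamma(1-h)\Gamma(1+h)^2}{(4\pi)^{1+h}\,\Gamma(2+2h)},\qquad
A(k)=\frac{k^{2h}}{\pi(4\pi)^h\Gamma(h)\,\eta(k)} .\tag{1}
$$

In four dimensions $\pi A(k)=\alpha_V(k^2)=\alpha_s^{\overline{\rm MS}}(e^{-5/3}k^2)$. With $\bar\gamma=h-\gamma$, define

$$
w(\gamma)=\frac{\Gamma(1+\gamma)\Gamma(\gamma)\Gamma(1-\gamma)}{\Gamma(2+2\gamma)},\qquad
W_n(\gamma)=\frac{\Gamma(h)}{h}\,w(\gamma)\,w(\bar\gamma)\,P_n,\tag{2}
$$

$$
P_0=2h^2+(4h-1)\gamma\bar\gamma,\qquad P_2=-\frac{\gamma\bar\gamma}{1+h},\qquad P_{n}=0\quad(n>2).\tag{3}
$$

Let $Y_n$ be a spherical harmonic of even degree $n$. Let $\hat W$ be the operator with eigenvalue $W_n(\gamma)$ on $k^{2(\gamma-h)}Y_n(\hat k)$, for $0<{\rm Re}\,\gamma<h$.

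Our first result is the complete forward BFKL equation at order $1/n_f$, with $Y$ the rapidity:

$$
\partial_Yf(k)=\frac{C_A}{\pi}\int_q\left[\frac{f(q)}{\eta(k-q)}-\frac{\eta(k)f(k)}{2\eta(q)\eta(k-q)}\right]
+(2C_F-C_A)\,T_Fn_f\,\big(A\hat WAf\big)(k).\tag{4}
$$

The first term has the form found in Refs. [5–7]. The second is the non-planar term, here exact in $\epsilon$ and in $\alpha_sn_f$.

The main result concerns the critical point $1/g_0^2=0$, which corresponds to $\epsilon=\frac43T_Fn_fa_s$. There the equation is exactly Möbius invariant, with eigenvalues

$$
\boxed{\;\omega(n,\gamma)=A_*\left[C_A\,\chi_h(n,\gamma)+(2C_F-C_A)\,\frac{w(\gamma)\,w(\bar\gamma)\,P_n}{2h^2\,w(h)}\right]\;}\tag{5}
$$

where

$$
\chi_h=\psi(1)+\psi(h)-\psi\!\left(\gamma+\tfrac n2\right)-\psi\!\left(\bar\gamma+\tfrac n2\right),\tag{6}
$$

$$
A_*=\frac{1}{2T_Fn_f\,\Gamma(1+h)\,w(h)}=4a_s\,{\cal A},\qquad
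{\cal A}=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}.\tag{7}
$$

The function (6) appeared in the NLO analysis of Ref. [8], and $A_*$ is the large-$n_f$ cusp coupling [12]. Thus all the $\beta_0$ terms are absorbed into the cusp coupling and a shift of the dimension, and no dependence on $Q^2$ remains.

To derive Eq. (4), take $0<h<1$ and consider a colour dipole $(x,y)$ crossing a thin target at $x^+=0$. Four dimensions are reached afterwards as the limit $h\to1$. A dressed gluon line costs $1/n_f$ and a quark loop gives $n_f$. At order $1/n_f$ the dipole therefore emits and absorbs one chain of bubbles. The chain is ordered in $x^+$, so it crosses the target either as one gluon or as one quark pair [6,7].

Quanta with $k^+>0$ propagate only forward in $x^+$. The state at $x^+=0$ is therefore unchanged if the source lines are continued to $x^+=+\infty$. The source is then static, and all the earlier bubbles are evaluated at $k^-=0$. In light-cone gauge, up to a phase and a colour matrix, the dipole creates the purely transverse field $k^i\phi(k)/k^+$, where

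$$
\phi(k)=\frac{e^{-ik\cdot x}-e^{-ik\cdot y}}{\eta(k)} .
$$

The number of gluons per unit rapidity and transverse volume is $C_F(\partial\phi)^2/\pi g_0^2$.

Pairs are created by the light-front Hamiltonian $\not\!\pi\,(2p^+)^{-1}\!\not\!\pi$. Here $\pi$ is the transverse kinetic momentum, and the Euclidean Dirac matrices act on the two good spinor components. Let the quarks carry fractions $\xi$ and $\bar\xi=1-\xi$ of $k^+$, and transverse momenta $\xi k+p$ and $\bar\xi k-p$. First-order perturbation theory gives

$$
k^+\Psi=\phi(k)\,\frac{2\xi\bar\xi k^2+(\bar\xi-\xi)\,p\cdot k+\frac12[\not\!p,\not\!k]}{p^2+\xi\bar\xi k^2}.\tag{8}
$$

After Fourier transformation to the quark positions $z_1,z_2$, the number of pairs is $C_FT_Fn_f\,{\rm tr}|k^+\Psi|^2\,dY\,d\xi\,d^Dz_1d^Dz_2/4\pi^2$.

The Fourier transform has a simple geometric form. A related use of hyperbolic space for impact factors is found in Ref. [13]. Put $s=z_1-z_2$, $z=\xi z_1+\bar\xi z_2$, $\rho=\sqrt{\xi\bar\xi}\,|s|$ and $\kappa=\Gamma(h)/2\pi^h$, and define

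$$
\Phi(z,\rho)=\int_ke^{ik\cdot z}\,\vartheta(|k|\rho)\,\phi(k),\qquad
\vartheta(t)=\frac{2^{1-h}}{\Gamma(h)}\,t^hK_h(t).\tag{9}
$$

This is the harmonic extension of $\phi(z)$ to the hyperbolic space with metric $(dz^2+d\rho^2)/\rho^2$. The integrals over $p$ are

$$
\int_p\frac{e^{ip\cdot s}}{p^2+\xi\bar\xi k^2}=-\kappa|s|^{2-D}\frac{\vartheta'(|k|\rho)}{|k|\rho},\qquad
\int_p\frac{p\,e^{ip\cdot s}}{p^2+\xi\bar\xi k^2}=i\kappa\,\hat s\,|s|^{1-D}\vartheta(|k|\rho).
$$

Hence

$$
k^+\Psi=\kappa|s|^{1-D}\left\{(\bar\xi-\xi)\,\hat s\cdot\partial\Phi-2\sqrt{\xi\bar\xi}\,\partial_\rho\Phi+\tfrac12[\not\!\hat s,\not\!\partial\Phi]\right\}.
$$

As $\xi$ varies, the point $(z,\rho)$ traces the geodesic joining $z_2$ to $z_1$. Its Euclidean unit tangent is $(2\sqrt{\xi\bar\xi}\,\hat s,\ \bar\xi-\xi)$ and its hyperbolic length element is $d\ell=d\xi/2\xi\bar\xi$. The braces contain exactly the components of the gradient of $\Phi$ normal to this geodesic. Writing the pair density as $2C_FK$, we find

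$$
K=\frac{T_Fn_f\kappa^2}{4\pi^2}\,|s|^{2-2D}\!\int_0^1\!d\xi\,|\partial_\perp\Phi|^2
=\frac{T_Fn_f\kappa^2}{2\pi^2\,|s|^{2D}}\int d\ell\,|\nabla_\perp\Phi|^2 .\tag{10}
$$

The first norm is Euclidean and the second is hyperbolic. For $D<2$ the density is integrable at $s=0$.

With two-reggeon exchange, a colour-singlet set of partons has the $S$-matrix $1+\sum_{i<j}T_i\cdot T_j\,N_{ij}/C_F$, where $N_{ij}$ is the dipole amplitude. After the emission, both the parent dipole and the pair are in the adjoint representation. Consequently

$$
T_x\cdot T_y=T_1\cdot T_2=\tfrac12C_A-C_F,\qquad
T_x\cdot(T_1+T_2)=T_y\cdot(T_1+T_2)=-\tfrac12C_A .
$$

Terms containing $T_1-T_2$ drop out because $K$ is symmetric in $z_1,z_2$. Unitarity fixes the virtual correction, and we obtain

$$
\partial_YN_{xy}=C_A\!\int\! d^Dz_1\,M\,(N_{x1}+N_{1y}-N_{xy})+(2C_F-C_A)\!\int\! d^Dz_1d^Dz_2\,K\,N_{12},\tag{11}
$$

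where $M=(\partial\phi)^2/2\pi g_0^2+\int d^Dz_2\,K$.

Two standard integrals suffice to evaluate Eq. (11):

$$
\int_0^\infty\! dt\,t^{2\sigma-1}K_\mu(t)^2=2^{2\sigma-3}\,\frac{\Gamma(\sigma+\mu)\Gamma(\sigma)^2\Gamma(\sigma-\mu)}{\Gamma(2\sigma)},\tag{12}
$$

$$
\int_ke^{ik\cdot r}k^{-2\sigma}Y_n(\hat k)=\frac{i^nG_n(\sigma)}{4^\sigma\pi^h}\,r^{2\sigma-2h}Y_n(\hat r),\qquad
G_n(\sigma)=\frac{\Gamma(h-\sigma+\frac n2)}{\Gamma(\sigma+\frac n2)}.\tag{13}
$$

We begin with $M$ and make an inversion centred at $z_1$. It acts as an isometry of the hyperbolic space and commutes with harmonic extension. It turns $|s|^{-2D}d^Dz_2$ into the flat measure and the geodesics into vertical lines. The integral then becomes $\int d^Dz\,d\rho\,\rho\,(\partial_z\Phi)^2$.

By Parseval's identity, this is the integral of the square of the inverted function $\phi-\phi(z_1)$, multiplied by $\int dt\,t\,\vartheta^2$. Equation (12) gives this factor as $2h^2/(2h+1)$. Undoing the inversion, we have

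$$
\int d^Dz_2\,K=\frac{c\,C_h}{4\pi}\int d^Dz\,\frac{[\phi(z)-\phi(z_1)]^2}{|z-z_1|^{2D}},\qquad
C_h=\frac{4^hh\,\Gamma(2h)}{\pi^h\,\Gamma(1-h)} .
$$

The constant $C_h$ is precisely the one in the fractional Laplacian,

$$
(-\partial^2)^hF(z_1)=C_h\;{\rm p.v.}\!\int d^Dz\,\frac{F(z_1)-F(z)}{|z-z_1|^{2D}} .
$$

The gluon and pair terms therefore combine, with $\hat\eta=\eta(-i\partial)$, into

$$
M=\frac1{4\pi}\left[2\phi\,\hat\eta\phi-\hat\eta(\phi^2)\right].\tag{14}
$$

Its integral, $\int\phi\,\hat\eta\phi/2\pi$, is the virtual exchange of one dressed gluon. This checks the normalization of $K$.

The function $\hat\eta\phi$ is supported at $x$ and $y$, where $N_{x1}+N_{1y}-N_{xy}$ vanishes. So only the second term of Eq. (14) contributes. Take the mode $N_q=1-e^{iq\cdot r}$, with $r=x-y$, and move $\hat\eta$ onto the amplitudes. The planar term of Eq. (11) becomes

$$
\frac{C_A}{2\pi}\,\eta(q)\int_p\frac{N_p+N_{q-p}-N_q}{\eta(p)\,\eta(q-p)} .
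$$

On setting $N(r)=\int_k(1-\cos k\cdot r)\,f(k)/\eta(k)$, this is the first term of Eq. (4).

For the non-planar term take $N_{12}=|s|^{2\gamma}Y_n(\hat s)$ and use the first form of Eq. (10). At fixed $s$ and $\xi$, Parseval's identity gives

$$
\int d^Dz\,|\partial_\perp\Phi|^2=\int_k\frac{2(1-\cos k\cdot r)\,k^2}{\eta(k)^2}
\Big\{\big[1-4\xi\bar\xi(\hat k\cdot\hat s)^2\big]\vartheta^2+4\xi\bar\xi\,\vartheta'^2\Big\}.
$$

The angular average of $(\hat k\cdot\hat s)^2\,Y_n(\hat s)$ equals $Y_n(\hat k)$ times $1/D$ for $n=0$, times $2/[D(D+2)]$ for $n=2$, and zero for $n>2$. The sphere has volume $1/\kappa$. Changing the radial variable to $t=|k|\rho$, we get

$$
\int d^Dz_1d^Dz_2\,KN_{12}=\frac{T_Fn_f\kappa}{2\pi^2}\,I_n\int_k(1-\cos k\cdot r)\,\frac{k^{2h-2\gamma}}{\eta(k)^2}\,Y_n(\hat k),\tag{15}
$$

where $I_n$ is the integral over $\xi$ and $t$ of the averaged braces, with weight $(\xi\bar\xi)^{\bar\gamma-1}t^{1-2\bar\gamma}$.

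This integral factorizes. The basic factors are

$$
\int_0^1\!d\xi\,(\xi\bar\xi)^{\bar\gamma-1}=\frac{\Gamma(\bar\gamma)^2}{\Gamma(2\bar\gamma)},\qquad
\int_0^\infty\! dt\,t^{1-2\bar\gamma}\vartheta^2=\frac{2^{1-2\bar\gamma}\,\Gamma(1+h+\gamma)\Gamma(1+\gamma)^2\Gamma(1-\bar\gamma)}{\Gamma(h)^2\,\Gamma(2+2\gamma)} .
$$

Call their product $J$. An extra factor $\xi\bar\xi$ multiplies it by $\bar\gamma/[2(1+2\bar\gamma)]$. Since $\vartheta'=-2^{1-h}t^hK_{h-1}/\Gamma(h)$, replacing $\vartheta^2$ by $\vartheta'^2$ multiplies it by $(1-\bar\gamma)/(h+\gamma)$. Therefore

$$
I_0=J\left[1+\frac{\bar\gamma}{1+2\bar\gamma}\left(\frac{2(1-\bar\gamma)}{h+\gamma}-\frac1h\right)\right]=\frac{JP_0}{h(1+2\bar\gamma)(h+\gamma)},
$$

$$
I_2=-\frac{J\bar\gamma}{h(1+h)(1+2\bar\gamma)}=\frac{JP_2}{h(1+2\bar\gamma)\,\gamma}.
$$

By Eq. (13), the input $f/\eta=k^{-2h-2\gamma}Y_n$ corresponds to $N={\cal N}_n\,r^{2\gamma}Y_n$, with

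$$
{\cal N}_2=\frac{\Gamma(1-\gamma)}{4^{h+\gamma}\pi^h\,\Gamma(1+h+\gamma)},\qquad
{\cal N}_0=\frac{h+\gamma}{\gamma}\,{\cal N}_2 .
$$

Equation (15) thus multiplies this input by

$$
\frac{T_Fn_f\kappa}{2\pi^2}\,I_n{\cal N}_n\,\frac{k^{4h}}{\eta(k)^2}=T_Fn_f\,A(k)^2\,W_n(\gamma).
$$

We have $f/\eta\propto Af/k^{2h}$, and $W_n$ is symmetric under $\gamma\leftrightarrow\bar\gamma$. This gives the second term of Eq. (4) and completes its derivation.

At the critical point $A(k)=A_*$, and the harmonic function is

$$
\Phi=-\pi A_*\ln\frac{(z-x)^2+\rho^2}{(z-y)^2+\rho^2}.\tag{16}
$$

A Möbius transformation of all the points changes $\Phi$ only by a constant. It also preserves $d\ell$ and $d^Dz_1d^Dz_2/|s|^{2D}$. So Eq. (11) is exactly invariant, and the Möbius images of the forward eigenfunctions are eigenfunctions with the same eigenvalue.

To find the eigenvalue, note that Eq. (13) implies

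$$
\int d^Dq\,\frac{Y_n(\hat q)}{q^{2\sigma}|k-q|^{2\tau}}=\pi^h\,G_n(\sigma)G_0(\tau)G_n(2h-\sigma-\tau)\,k^{2(h-\sigma-\tau)}Y_n(\hat k).\tag{17}
$$

Regulate the real and virtual terms of Eq. (4) by taking $\eta=c\,k^{2h-2\delta}$. The planar eigenvalue is then

$$
C_AA_*\Gamma(h)\lim_{\delta\to0}G_0(h-\delta)\Big[G_n(\bar\gamma)G_n(\gamma+\delta)-\tfrac12G_0(h-\delta)G_0(2\delta)\Big]=C_AA_*\chi_h .
$$

Adding $(2C_F-C_A)T_Fn_fA_*^2W_n$ gives Eq. (5).

The intercept is the maximum of Eq. (5) over $n$ and over the line $\gamma=h/2+i\nu$. In the truncated NLO eigenvalue this maximum moves away from $\nu=0$ [14]. We now show that Eq. (5) has its maximum at $n=\nu=0$, for all $0<h<1$ and $N_c\ge2$. Write $\omega=(A_*/N_c)\,[N_c^2\chi_h-F_n(\nu)]$ and $X=4\nu^2/h^2$.

The function

$$
v(\gamma)=\gamma w(\gamma)=\frac{\sqrt\pi\;\Gamma(1+\gamma)\Gamma(1-\gamma)}{2^{1+2\gamma}\,\Gamma(\frac32+\gamma)}
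$$

is log-convex on $[0,1)$ and has $v(0)=1$. Hence $v(h/2)^2\le v(h)$ and $F_0(0)\le11/(2h)$.

The product formula for $\Gamma$ shows that $U=|v(h/2+i\nu)/v(h/2)|^2$ satisfies

$$
0\le 1-U\le\nu^2\big[\psi'(1+\tfrac h2)+\psi'(1-\tfrac h2)\big]\le\tfrac{\pi^2}{6}X .
$$

Also $F_0(\nu)/F_0(0)=U(1+\lambda X)/(1+X)$, where $\lambda=(4h-1)/(4h+7)$ lies between $-1/7$ and $3/11$. It follows that, for $\nu\ne0$,

$$
F_0(0)-F_0(\nu)\le\frac{11}{2h}\Big(\frac87+\frac{\pi^2}{6}\Big)\frac{X}{1+X}<\frac{16}{h}\,\frac{X}{1+X}.
$$

The first term of the partial-fraction series for $\psi$ shows that $\chi_h$ falls by at least $4X/[h(1+X)]$. Since $N_c^2\ge4$, this settles $n=0$. For $n\ge2$, $N_c^2\chi_h$ lies at least $16/h$ below its maximum, whereas $F_0(0)+|F_n|\le6/h$. This proves the claim for $SU(N_c)$. For QED, where $C_A=0$ and $C_F=T_F=1$, it follows from $U\le1$, $\lambda<1$ and $F_2<0$.

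The intercept is therefore

$$
\omega_0=A_*\left\{C_A\big[\psi(1)+\psi(h)-2\psi(\tfrac h2)\big]+(2C_F-C_A)\,\frac{(7+4h)\,w(\frac h2)^2}{8\,w(h)}\right\}.\tag{18}
$$

The value $h=1/2$ describes three-dimensional gauge theories and requires all orders in $\epsilon$. There

$$
\omega_0^{{\rm QCD}_3}=\frac{8}{\pi^2n_f}\left[N_c(\pi+4\ln2)-\frac{\Gamma(\frac14)^2}{\sqrt\pi\,N_c}\right],\qquad
\omega_0^{{\rm QED}_3}=\frac{8\,\Gamma(\frac14)^2}{\pi^{5/2}\,n_f}\simeq\frac{6.01}{n_f}.\tag{19}
$$

As a first application in four dimensions, consider the BFKL detector [11]. It measures $\sum_{i\ne j}T_i\cdot T_j\,|z_i-z_j|^{2\gamma}$ on a final state, where the directions are defined by $k_\perp=k^+z$ and the Lorentz spin is $J_L=-2\gamma$. The general spacelike–timelike correspondence is due to Refs. [15]. At order $1/n_f$ it can be established directly.

A soft pair $k_1,k_2$ with total momentum $k$ couples to the current $\partial_k\ln(p_x\cdot k/p_y\cdot k)$. Its mass squared is $k_1^+k_2^+s^2$, and the unit vector along $k$ is the point $(z,\rho)$ introduced above. The spin sum selects the part of the current orthogonal to $k_1$ and $k_2$. At the critical point the squared amplitude is thus

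$$
\frac{2C_FT_Fn_f\,|\nabla_\perp\Phi|^2}{(\pi A_*)^2\,c^2\,(k_1^+k_2^+s^2)^{D}},
$$

with $\Phi$ given by Eq. (16). The phase space is $\prod_i(k_i^+)^{D-1}dk_i^+d^Dz_i/[2(2\pi)^{D+1}]$. We now use

$$
\frac{dk_1^+dk_2^+}{k_1^+k_2^+}=2\,d\ell\,d\ln k^+,\qquad 2\pi A_*c\,\kappa=(2\pi)^{-D},
$$

and find exactly $2C_FK$ pairs per unit $\ln k^+$.

The colour algebra and the unitarity relation are those leading to Eq. (11). Hence, in the convention of Ref. [10], the detector anomalous dimension at generic $J_L$ is

$$
\Gamma_D(J_L)=-\,\omega\big(0,-J_L/2\big)\Big|_{h=1-\frac43T_Fn_fa_s}.\tag{20}
$$

An $\overline{\rm MS}$ anomalous dimension does not depend on $\epsilon$. Equation (20) therefore holds in four dimensions for the leading power of $n_f$ at every loop order.

To expand it, put $\chi_{1-\epsilon}(0,\gamma)=\sum_m\epsilon^m\chi^{(m)}$ and ${\cal R}=2W_0|_{h=1}$. Let ${\cal L}$ and ${\cal M}$ be the first and second $h$-derivatives of $\ln({\cal A}^2W_0)$ at $h=1$ and fixed $\gamma$. With $P=2+3\gamma(1-\gamma)$, they are

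$$
{\cal R}=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,\frac{P}{(1-2\gamma)(1+2\gamma)(3-2\gamma)},
$$

$$
{\cal L}=\tfrac{10}3+\psi(1)-\psi(\gamma)+2\psi(1-\gamma)-2\psi(2-2\gamma)+\frac{2+2\gamma-5\gamma^2+2\gamma^3}{(3-2\gamma)P},
$$

$$
{\cal M}=\zeta_2-\tfrac{53}9+\psi'(\gamma)+2\psi'(1-\gamma)-4\psi'(2-2\gamma)+\frac4{(3-2\gamma)^2}+\frac{4+8\gamma}{P}-\frac{(4+7\gamma-4\gamma^2)^2}{P^2}.
$$

The coefficient of $a_s^3(T_Fn_f)^2$ in $\Gamma_D$ is

$$
-\tfrac{64}9N_c\big[\chi^{(2)}-\tfrac53\chi^{(1)}-\tfrac13\chi^{(0)}\big]-\frac{32}{3N_c}\,{\cal R}{\cal L}.
$$

This is identical to the three-loop result in Eqs. (9)–(13) of Ref. [10]. The first new coefficient, that of $a_s^4(T_Fn_f)^3$, is

$$
-\tfrac{256}{27}N_c\Big[\chi^{(3)}-\tfrac53\chi^{(2)}-\tfrac13\chi^{(1)}+\big(2\zeta_3-\tfrac13\big)\chi^{(0)}\Big]+\frac{64}{9N_c}\,{\cal R}\,({\cal L}^2+{\cal M}).\tag{21}
$$

The poles of Eq. (5) provide an independent test. A pole $r/(\gamma_0-\gamma)$ gives a term $r/(j-1)$ in the $j$-th moment of the splitting function for operators of twist $2\gamma_0$. The quark pole at $\gamma_0=h$ and the gluon pole at $\gamma_0=1$ have

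$$
r_q=2C_FA_*,\qquad r_g=(C_A-2C_F)\,A_*\,\frac{(4h^2-1)(3h-1)}{6h^2}.
$$

The $C_F$ part of $r_g$ agrees, for all $d$, with the pole at $j=1$ of Eq. (3.14) of Bennett and Gracey [16]. For $T_F=1/2$ the sum of the residues is

$$
r_q+r_g=4C_Aa_s+\tfrac49(26C_F-23C_A)\,n_fa_s^2+\tfrac8{81}(59C_A-130C_F)\,n_f^2a_s^3+\dots
$$

These are the leading-$n_f$ coefficients of $1/x$ in $P_{qq}+P_{gg}$ through three loops [17].

As a second application we return to the quantity studied in Ref. [3]. It is the Mellin transform of the four-dimensional kernel, with the couplings expanded about the symmetric scale $Q^2=|k||q|$. Put $A=\alpha_V(Q^2)/\pi$ and $b=\beta_0A/4$, where $\beta_0=-\frac43T_Fn_f$.

We use the Borel method, applied earlier to running-coupling kernels in Refs. [5,18]. Each coupling at a momentum $p$ is represented by $A\,(p^2/Q^2)^{-u}$, with the rule $u^m\to m!\,b^m$. Let $E(u)=\Gamma(1-u)/\Gamma(1+u)$. By Eq. (17), the real term of Eq. (4) is $-E(u)H(u)/u$, where

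$$
H(u)=\frac{\Gamma(\gamma+\frac{n+u}2)\,\Gamma(1-\gamma+\frac{n+u}2)}{\Gamma(\gamma+\frac{n-u}2)\,\Gamma(1-\gamma+\frac{n-u}2)} .
$$

The virtual term contains two couplings, with variables $u_1$ and $u_2$, and one inverse coupling. It equals

$$
\frac12\Big(\frac1{u_1}+\frac1{u_2}\Big)\frac{E(u_1)E(u_2)}{E(u_1+u_2)} .
$$

Its pure pole part cancels the real pole $-1/u$. In the remainder, the product of couplings becomes a convolution and the inverse coupling becomes $d/du$. This gives

$$
B(u)=\sum_{m\ge0}B_mu^m=\frac{1-E(u)H(u)}{u}+\frac{d}{du}\int_0^u\frac{du'}{u'}\left[\frac{E(u')E(u-u')}{E(u)}-1\right].\tag{22}
$$

In the non-planar term, $A(k)A(q)=A^2/(1-b^2\tau^2/4)$ with $\tau=\ln(q^2/k^2)$, and $\tau$ acts as $\partial_\gamma$. The full perturbative series, with $W_n$ taken at $h=1$, is therefore

$$
\omega(Q^2)=C_AA\sum_{m\ge0}m!\,B_m\,b^m+(2C_F-C_A)\,T_Fn_fA^2\sum_{m\ge0}\Big(\frac b2\Big)^{2m}\partial_\gamma^{2m}W_n .\tag{23}
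$$

With $\chi=\chi_1(n,\gamma)$, the first sum begins

$$
\chi-\frac b2\chi^2+\frac{b^2}{12}\big(4\chi^3+\chi''-88\zeta_3\big)-\frac{b^3}4\,\chi\,\big(\chi^3+\chi''-16\zeta_3\big)+\dots
$$

At NLO, Eq. (23) reproduces the quark terms of Refs. [2,19], including those at $n=2$. Expanding Eq. (4) about $k^2$ instead of $|k||q|$ reproduces the $\alpha_s^3n_f^2$ eigenvalue in Eq. (21) of Ref. [10].

The BLM scale is fixed by equating the planar part of Eq. (23) to $C_A\chi\,\alpha_s^{\overline{\rm MS}}(Q_{\rm BLM}^2)/\pi$. To all orders,

$$
\ln\frac{Q^2_{\rm BLM}}{Q^2}=-\frac53+\frac1b\left[\frac{\chi}{\sum_m m!\,B_m\,b^m}-1\right].\tag{24}
$$

At $n=0$ and $\gamma=1/2$ this becomes

$$
\ln\frac{Q^2_{\rm BLM}}{Q^2}=2\ln2-\frac53+\left(\frac{5\zeta_3}{4\ln2}-\frac43\ln^22\right)b+10.5\,b^2+\dots
$$

The $b$-independent term is the $\overline{\rm MS}$ scale of Ref. [3]. Equation (23) also fixes the couplings in the light-by-light term, whose scale an NLO analysis leaves undetermined. As in Ref. [3], this eigenvalue function refers to the momentum-space normalization of the kernel. The spectrum (5) is independent of such a choice.

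Other work on higher orders includes the collinear resummations [20] and the three-loop eigenvalue of planar ${\cal N}=4$ super-Yang–Mills theory [21]. These address terms that are subleading in $n_f$, and our calculation does not determine such terms. In particular, using the full QCD value of $\beta_0$ in Eq. (24) is the usual BLM prescription rather than a consequence of the derivation. We therefore do not claim a new numerical intercept for QCD with three or four flavours.

In summary, the quark-loop terms on which optimal scale setting rests can be summed to all orders for the BFKL Pomeron, with full colour dependence. At the critical dimension the conformal symmetry is exact at this order in $1/n_f$, and the trajectory and intercept are given by Eqs. (5) and (18). In four dimensions the same calculation yields the all-loop detector anomalous dimension (20) and the all-order BLM scale (24).
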